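# Vector-Axial Degeneracy Broken with Solar Neutrinos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neutrino-electron scattering at high energy determines the vector and axial-vector neutral current couplings only up to their exchange. A recent global fit of neutrino data prefers the exchanged solution to the standard model (SM) one by $\Delta\chi^2\simeq2.1$, and leaves the decision to a future xenon detector with 300 ton years of exposure. In this Letter, we show that existing data already reverse this preference. The exchange flips the sign of a term proportional to the electron mass, and would raise the $pp$ and $^7$Be solar neutrino rates extracted by Borexino by 31% and 19%. We combine these rates with the world average of muon-neutrino scattering and with a $^7$Be flux calibrated on the SNO measurement. After including the xenon and reactor data, which pull the other way, the degenerate solution is disfavored by $\Delta\chi^2\simeq10.4$, or $3.2\sigma$. No $e^+e^-$ data enter. Our treatment of the published rates reproduces the limits on right-handed couplings from Borexino's full spectral fit.

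---

The scattering of neutrinos on electrons ($\nu$ES) is one of the cleanest tests of the electroweak theory, since it involves only leptons. Muon-neutrino experiments measure the neutral current couplings $g_V$ and $g_A$ with errors of about 0.015, but they leave four solutions [1,2]. Electron-neutrino data remove two of them. The other two differ by the exchange $g_V\leftrightarrow g_A$. The choice between them is traditionally made with $e^+e^-$ data, under the assumption that a single $Z$ boson mediates both processes [1].

Atzori Corona *et al.* [3] examined this question with neutrino data alone, including flavor- and momentum-dependent radiative corrections. They found that both solutions are allowed and that the degenerate one is favored by $\Delta\chi^2\simeq2.1$. They also showed that solar neutrinos in a future dark matter detector could separate the two. Later updates of that analysis concern the charge radii and the weak mixing angle [4,5].

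In this Letter, we show that solar neutrino data capable of separating the two solutions already exist, in the Borexino Phase-II measurement [6]. The sensitivity of the Borexino spectrum to right-handed couplings was pointed out in Ref. [7], and its correlation with the $^{85}$Kr background in Ref. [8]. It has since been used to bound nonstandard interactions [9–12]. To our knowledge, these works do not report a test of the flavor-universal degenerate solution. All our numbers follow from published results through the formulas given here and in the Supplemental Material. We perform no simulation and do not refit the event spectrum.

We define the chiral couplings $g_{L,R}=(g_V^{\nu_\mu e}\pm g_A^{\nu_\mu e})/2$, whose SM values are $g_L=-0.2728$ and $g_R=0.2334$ [3]. As in Ref. [3], the neutral current is flavor universal apart from the SM charge radii. The couplings of the flavor $\ell$ are then

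$$L_\ell=g_L+d_\ell+\delta_{\ell e},\qquad R_\ell=g_R+d_\ell, \tag{1}$$

with $d_e=-0.0041$, $d_\mu=0$ and $d_\tau=0.0022$. For neutrino energy $E$ and recoil energy $T$, the cross section is

$$\frac{d\sigma_\ell}{dT}=\frac{2G_F^2m_e}{\pi}\left[L_\ell^2+R_\ell^2\,z-L_\ell R_\ell\,x\right],\qquad z=\Big(1-\frac TE\Big)^2,\quad x=\frac{m_eT}{E^2}. \tag{2}$$

The exchange $g_V\leftrightarrow g_A$ is the reflection $g_R\to-g_R$. Up to the small $d_\ell$, it affects only the last term of Eq. (2).

The variable $x$ is below $10^{-3}$ in muon-neutrino beams, of order $10^{-2}$ at stopped-pion sources, and about 0.1 in the TEXONO reactor experiment [13]. Therefore, the world average of the muon-neutrino results, $g_V^{\nu_\mu e}=-0.040\pm0.015$ and $g_A^{\nu_\mu e}=-0.507\pm0.014$ [1], applies equally to both solutions in the form

$$g_L=-0.273\pm0.010,\qquad |g_R|=0.233\pm0.011. \tag{3}$$

For solar neutrinos, instead, $x$ reaches 0.76 at the end of the $pp$ recoil spectrum and 0.46 at the $^7$Be edge.

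A flavor-universal coupling does not change the oscillation probabilities. Averaging Eq. (2) over flavors, the bracket becomes

$$f=A+Bz-Cx, \tag{4}$$

where $A$, $B$ and $C$ are the averages of $L_\ell^2$, $R_\ell^2$ and $L_\ell R_\ell$. Neglecting $d_\ell$, one has $C=g_R(P+g_L)$, where $P$ is the survival probability. The muon and tau flavors cancel about one third of the electron-flavor contribution to $C$, so a bound on the $\nu_e$ coupling alone does not settle the question. Numerically, $A\simeq0.32$ and $B\simeq0.05$, while $C$ changes from $+0.06$ in the SM to $-0.06$ in the degenerate solution (Appendix A).

The ratio of the degenerate spectrum to the SM one is thus close to unity at $T=0$ and grows with $T$. The total $pp$ and $^7$Be rates increase by 19% and 9%. However, Borexino does not count total rates. It fits SM templates above 0.19 MeV together with free backgrounds, so it sees only the upper end of the $pp$ spectrum and fixes the $^7$Be rate from the edge.

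In Appendix B we show that, over the fit range, the degenerate spectrum is a combination of three templates that are free in that fit,

$$s_{\rm D}=k_{pp}\,s_{pp}+k_{\rm Be}\,s_{\rm Be}-\kappa\,t_{\rm Kr}+r,\qquad k_{pp}=1.31,\quad k_{\rm Be}=1.19 . \tag{5}$$

Here $s_{pp}$ and $s_{\rm Be}$ are the SM spectra, $t_{\rm Kr}$ is the $^{85}$Kr spectrum, and the remainder $r$ amounts to less than one unit of $\chi^2$ for the whole exposure. If the degenerate solution were true, Borexino would therefore report rates larger than the SM ones by the factors $k_{pp}$ and $k_{\rm Be}$.

The $pp$ flux is fixed to 0.6% by the solar luminosity and the solar model [14]. The $^7$Be flux is less certain, and it differs by 9% between the high- and low-metallicity models. Following the idea of using $^8$B neutrinos as a thermometer of the solar core [15], we remove this dependence with the total $^8$B flux measured by SNO on deuterium [16]. Both models then give (Appendix D)

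$$\Phi_{\rm Be}=4.84\,(1\pm0.042)\times10^9\ {\rm cm^{-2}s^{-1}}. \tag{6}$$

Table I compares the resulting predictions with the data.

**Table I.** Borexino rates in counts per day (cpd) per 100 t. The SM predictions are those of Ref. [6], with the $^7$Be flux of Eq. (6).

| | Measured [6] | SM | Degenerate |
|---|---|---|---|
| $pp$ | $134\pm10\,^{+6}_{-10}$ | 131.1 | 172 |
| $^7$Be | $48.3\pm1.1\,^{+0.4}_{-0.7}$ | 47.0 | 55.9 |

Both measurements agree with the SM and lie well below the degenerate prediction. We minimize over the couplings with the constraint of Eq. (3), and over the survival probability and the two fluxes. The $pp$ and $^7$Be rates then deviate from the degenerate solution by $3.1\sigma$ and $2.7\sigma$. Together they give (Appendix E)

$$\chi^2_{\rm D}=15.2,\qquad \chi^2_{\rm SM}=0.3. \tag{7}$$

Two other sets of data favor the degenerate solution. First, XENONnT [17] and PandaX-4T [18] have recently reported solar $\nu$ES rates equal to $1.71\pm0.33$ and $1.42\pm0.63$ times the SM prediction. These detectors are dominated by low recoil energies. Assigning them the full-spectrum ratio 1.19 is thus generous to the degenerate solution, and it lowers $\Delta\chi^2$ by 2.4. Second, TEXONO is the only terrestrial experiment in Ref. [3] with appreciable $x$. We account for it by crediting the degenerate solution with the whole preference of 2.1 found in that work. The result is

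$$\Delta\chi^2=14.9-2.4-2.1=10.4 . \tag{8}$$

The degenerate solution is thus disfavored at $3.2\sigma$, and only one region survives at 99% confidence level (CL). The Borexino rates move its center by about 0.002 from the muon-neutrino average. In the flavor-independent convention of Ref. [3], that average reads

$$\tilde g_V^{\nu e}(M_Z)=-0.044\pm0.015,\qquad g_A^{\nu e}=-0.507\pm0.014, \tag{9}$$

in agreement with the SM values $-0.0433$ and $-0.5062$.

The central step of the analysis, Eq. (5), can be checked against a full spectral fit. The Borexino collaboration fitted the same data for a shift $\varepsilon_e^R$ of $R_e$, which for negative values deforms the spectrum in the same direction as the degenerate solution. Its lower limits at 90% CL are $-0.15$ and $-0.20$ for the two solar models [9]. Our procedure gives $-0.15$ and $-0.21$ (Appendix C).

The result is evidence rather than a $5\sigma$ exclusion. The individual variations in Table V give between $2.0\sigma$ and $3.6\sigma$, always in favor of the SM. Equation (3) is also an essential input. It is based on the final results of the experiments themselves, and it is about twice as precise as the regions obtained in the reanalysis of Ref. [3]. Using those wider regions instead, the preference is still reversed, but only to $\Delta\chi^2\simeq1$–$2$. Looking ahead, a 5% measurement of the $pp$ rate above the $^{14}$C endpoint would separate the two solutions by $5\sigma$ on its own, with no improvement in any other input.

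To conclude, the electron-mass term in solar neutrino scattering has already been measured well enough to fix the sign of the right-handed electron coupling. The degenerate solution, which was the best fit to neutrino data, is disfavored at $3.2\sigma$ once the Borexino rates and the muon-neutrino average are used together. The SM solution is thus selected without $e^+e^-$ data and without assuming single $Z$ exchange.

---

# Supplemental Material

In Appendix A we compute the recoil spectra of the two solutions. In Appendix B we derive the response of the Borexino fit, and in Appendix C we compare it with a published spectral analysis. Appendix D gives the calibration of the $^7$Be flux, and Appendix E the $\chi^2$ and its variations.

## Appendix A: Recoil spectra of the two solutions

We use the adiabatic survival probability

$$P=s_{13}^4+\tfrac12c_{13}^4\left[1+\frac{\cos2\theta_{12}\,(\cos2\theta_{12}-\beta)}{\sqrt{(\cos2\theta_{12}-\beta)^2+\sin^22\theta_{12}}}\right],\qquad \beta=\frac{2E\bar Vc_{13}^2}{\Delta m^2_{21}}. \tag{A1}$$

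The oscillation parameters are $s_{13}^2=0.022$ and the JUNO values $\sin^2\theta_{12}=0.3036\pm0.0064$ and $\Delta m_{21}^2=7.388\times10^{-5}\ {\rm eV}^2$ [19]. They come from reactor inverse beta decay and do not depend on $g_{L,R}$. The mean potentials at production are $\bar V=4.7\times10^{-12}$ eV for $pp$ and $6.2\times10^{-12}$ eV for $^7$Be [20].

This gives $P=0.545$ for $pp$ neutrinos at $E\simeq0.38$ MeV and $P=0.528$ for the 862 keV line, with a common error of 0.005. The parameters used in Ref. [6] give the same values within 0.002, so its predicted rates need no correction. Taking equal muon and tau fractions, we obtain Table II. We also use the $pp$ row for the weak 384 keV line of $^7$Be.

**Table II.** Coefficients of Eq. (4) for $g_L=-0.2728$ and $g_R=\pm0.2334$.

| | $A$ | $B_{\rm SM}$ | $C_{\rm SM}$ | $B_{\rm D}$ | $C_{\rm D}$ |
|---|---|---|---|---|---|
| $pp$ | 0.3186 | 0.0537 | 0.0614 | 0.0553 | $-0.0649$ |
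| $^7$Be | 0.3109 | 0.0537 | 0.0575 | 0.0553 | $-0.0609$ |

For a line, the spectrum is $Kf$ up to $T_{\max}=2E^2/(m_e+2E)$, where $K=2G_F^2m_eN_e\Phi/\pi$ and $N_e=3.307\times10^{31}$ per 100 t [6]. In cpd/(100 t MeV), $K=213.3$ for the 862 keV line and $K=25.0$ for the 384 keV line.

For $pp$ neutrinos we take the allowed shape $E^2Wp$, where $W=Q+m_e-E$, $p^2=W^2-m_e^2$ and $Q=0.420$ MeV. We define

$$I_n(T)=\int_{E_{\min}}^{Q}E^{2-n}\,Wp\,dE,\qquad E_{\min}=\tfrac12\Big(T+\sqrt{T^2+2m_eT}\Big). \tag{A2}$$

The spectrum is then $2944\,f\,I_0(T)/I_0(0)$ in the same units, with $f$ evaluated at

$$x=m_eT\,\frac{I_2}{I_0},\qquad z=1-2T\frac{I_1}{I_0}+T^2\frac{I_2}{I_0}. \tag{A3}$$

The values are listed in Table III. Averaged over the whole $pp$ spectrum, $z=0.56$ and $x=0.46$, which gives the ratio 1.19 used for the xenon detectors.

**Table III.** Kinematic factors, SM spectrum in cpd/(100 t MeV), and ratio of the two solutions.

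| | $T$ [MeV] | $z$ | $x$ | $s_{\rm SM}$ | $f_{\rm D}/f_{\rm SM}$ |
|---|---|---|---|---|---|
| $pp$ | 0.16 | 0.292 | 0.684 | 349 | 1.297 |
| | 0.18 | 0.254 | 0.706 | 258 | 1.310 |
| | 0.20 | 0.220 | 0.723 | 173 | 1.320 |
| | 0.22 | 0.191 | 0.737 | 98 | 1.329 |
| | 0.24 | 0.166 | 0.748 | 37 | 1.336 |
| $^7$Be | 0.30 | 0.425 | 0.206 | 69 | 1.078 |
| | 0.60 | 0.092 | 0.413 | 62 | 1.168 |
| | 0.665 | 0.052 | 0.457 | 61 | 1.189 |

QED corrections are at the few-percent level and largely cancel in the ratio. We neglect them there, since a 3% change of the mass term moves the ratio by at most 0.01.

## Appendix B: Response of the Borexino fit

Near its minimum, the likelihood fit is a linear least-squares problem. Let $n$ be the vector of counts and $N$ its diagonal covariance. Let the columns of $M$ be the derivatives of the expected counts with respect to all fit parameters $\theta$, with external constraints counted as further data. The estimator is $\hat\theta=UM^TN^{-1}n$, and its statistical covariance is $U=(M^TN^{-1}M)^{-1}$.

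Suppose that the true expectation is $M\theta+r$. The estimator then has mean $\theta+b$, with $b=UM^TN^{-1}r$. Since $N^{-1/2}MUM^TN^{-1/2}$ is an orthogonal projector,

$$b^TU^{-1}b\le r^TN^{-1}r\equiv\epsilon^2,\qquad\text{hence}\qquad |a\cdot b|\le\epsilon\sqrt{a^TUa} \tag{B1}$$

for any vector $a$. This holds whatever other templates and detector parameters are in the fit. Leaving backgrounds out of $N$ only increases $\epsilon$. It is therefore enough to exhibit a decomposition of the form (5) with a small remainder.

For $^{85}$Kr we use the unique first-forbidden shape

$$t_{\rm Kr}\propto\frac{p^{-0.074}\,W^2q^2\,(q^2+0.9\,p^2)}{1-e^{-2\pi Z\alpha W/p}}. \tag{B2}$$

Here $W$ and $p$ are the electron energy and momentum, $q=0.687\ {\rm MeV}-T$, and $Z=37$. We normalize $t_{\rm Kr}$ to unit area and choose $\kappa=4.0$ cpd/100 t. The resulting remainder is given in Table IV.

**Table IV.** Terms of $r=(s_{{\rm D},pp}-1.31\,s_{pp})+(s_{\rm D,Be}-1.19\,s_{\rm Be})+\kappa t_{\rm Kr}$ in cpd/(100 t MeV), accurate to about 0.1. The smeared remainder is $\bar r$. The last column contains only the SM $pp$ and $^7$Be spectra and the fitted 6.8 cpd/100 t of $^{85}$Kr.

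| $T$ [MeV] | $pp$ | $^7$Be | $\kappa t_{\rm Kr}$ | $r$ | $\bar r$ | $N$ |
|---|---|---|---|---|---|---|
| 0.16 | $-4.47$ | $-10.46$ | 8.35 | $-6.58$ | | |
| 0.18 | 0.00 | $-9.77$ | 8.30 | $-1.47$ | | |
| 0.20 | 1.82 | $-9.07$ | 8.23 | 0.98 | 0.00 | 263 |
| 0.22 | 1.87 | $-8.37$ | 8.14 | 1.64 | 0.72 | 190 |
| 0.24 | 0.96 | $-9.01$ | 8.03 | $-0.02$ | 0.28 | 133 |
| 0.26 | 0.02 | $-8.57$ | 7.90 | $-0.65$ | $-0.25$ | 99 |
| 0.28 | 0 | $-8.13$ | 7.75 | $-0.38$ | | |
| 0.30 | 0 | $-7.70$ | 7.57 | $-0.13$ | | 82 |
| 0.36 | 0 | $-6.40$ | 6.85 | 0.45 | | 79 |
| 0.42 | 0 | $-5.12$ | 5.81 | 0.69 | | 76 |
| 0.48 | 0 | $-3.86$ | 4.44 | 0.58 | | 72 |
| 0.54 | 0 | $-2.62$ | 2.85 | 0.23 | | 68 |
| 0.60 | 0 | $-1.39$ | 1.26 | $-0.13$ | | 64 |
| 0.65 | 0 | $-0.39$ | 0.28 | $-0.11$ | | 62 |

The fit starts at 0.19 MeV, where the resolution is about 22 keV [6,10]. Between 0.19 and 0.27 MeV we smear with the weights $(1,4,6,4,1)/16$ on the 20 keV grid, which have a standard deviation of 20 keV. Above 0.27 MeV the remainder is smooth and we use it unsmeared, with bins of 60 keV and a last bin of 35 keV. The exposure is $1291.51\ {\rm d}\times71.3\ {\rm t}=921\times100$ t d, so that

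$$\epsilon^2\simeq921\sum\frac{r^2}{N}\,\Delta T=0.07+0.82\simeq0.9. \tag{B3}$$

This is an overestimate. Two thirds of it come from 0.39–0.51 MeV, where the omitted $^{210}$Po peak of 260 cpd/100 t dominates the counts. The $^{14}$C, pileup and $^{210}$Bi backgrounds are omitted as well. We set $b=0$ in the reference result, as supported by Appendix C, and treat the least favorable $b$ with $\epsilon=1$ as a variation.

We neglect the changes in the $pep$ and CNO spectra, which amount to about 0.5 cpd/100 t or less. Borexino found no effect on the $pp$ and $^7$Be rates when changing the CNO rate by 1.4 cpd/100 t [6].

The factors $k_{pp}$ and $k_{\rm Be}$ coincide with the ratios in Table III at

$$T_{pp}=0.18\ {\rm MeV},\qquad T_{\rm Be}=0.665\ {\rm MeV}. \tag{B4}$$

We use the values of $(z,x)$ at these two points to propagate small changes of the couplings and of $P$.

## Appendix C: Comparison with literature

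A shift $R_e\to R_e+\varepsilon$ changes $f$ by $P[(2R_ez-L_ex)\,\varepsilon+z\,\varepsilon^2]$. It also multiplies $\bar V$ in Eq. (A1) by $1+\varepsilon$. At the points (B4), the predicted rates in units of the SM ones are

$$k_{pp}=1-0.75\,\varepsilon+0.48\,\varepsilon^2,\qquad k_{\rm Be}=1-0.59\,\varepsilon+0.10\,\varepsilon^2. \tag{C1}$$

To compare with Ref. [9], we use the uncalibrated solar models, with a 6% error on the $^7$Be flux. The measured-to-predicted ratios for $pp$ and $^7$Be are $(1.022,\,1.008)$ for high metallicity and $(1.014,\,1.105)$ for low metallicity. Requiring $\Delta\chi^2\le2.71$, we find the following intervals for $\varepsilon_e^R$.

| Solar model | Eq. (C1) | Spectral fit [9] |
|---|---|---|
| High metallicity | $[-0.15,\,0.13]$ | $[-0.15,\,0.11]$ |
| Low metallicity | $[-0.21,\,0.03]$ | $[-0.20,\,0.03]$ |

No parameter was adjusted to obtain this agreement. The comparison is sensitive to the choice (B4), because for the total $^7$Be rate the linear term in Eq. (C1) would nearly vanish.

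## Appendix D: Calibration of the $^7$Be flux

The high- and low-metallicity B16 models predict $(\Phi_{\rm Be},\Phi_{\rm B})=(4.93,\,5.46)$ and $(4.50,\,4.50)$, in units of $10^9$ and $10^6\ {\rm cm^{-2}s^{-1}}$ [14]. The combination $\Phi_{\rm Be}/\Phi_{\rm B}^{0.47}$ is the same in both.

The fluxes depend on the nuclear cross sections as [15]

$$\Phi_{\rm Be}\propto S_{11}^{-1.02}S_{33}^{-0.43}S_{34}^{0.85},\qquad \Phi_{\rm B}\propto S_{11}^{-2.65}S_{33}^{-0.41}S_{34}^{0.81}S_{17}\,S_{e7}^{-1}, \tag{D1}$$

so that

$$\Phi_{\rm Be}\propto\Phi_{\rm B}^{0.47}\;S_{11}^{0.23}\,S_{33}^{-0.24}\,S_{34}^{0.47}\,S_{17}^{-0.47}\,S_{e7}^{0.47}. \tag{D2}$$

The errors on these five factors are 1%, 5.2%, 5.2%, 4.7% and 2% [14], and they contribute 3.7% in total. For opacity, diffusion, luminosity and age, the ratio of the $^7$Be exponent to the $^8$B one is within 0.1 of 0.47 [15]. Since such inputs move $\Phi_{\rm B}$ by about 10%, we assign 1% to their residual effect.

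SNO measured $\Phi_{\rm B}=5.25\pm0.16\,^{+0.11}_{-0.13}$ [16], which contributes a further 1.8%. This measurement rests on deuteron breakup and does not depend on the sign of $g_R$. Inserting it in Eq. (D2) and adding the errors in quadrature gives Eq. (6).

Finally, the luminosity constraint [21] gives $\delta\Phi_{pp}\simeq-0.96\,\delta\Phi_{\rm Be}$. We include this correlation, together with an independent 0.6% error on $\Phi_{pp}$.

## Appendix E: Significance and its stability

In units of the SM predictions, the measured rates are

$$\mu_{pp}=1.022^{+0.089}_{-0.108},\qquad \mu_{\rm Be}=1.028^{+0.025}_{-0.028}, \tag{E1}$$

with statistical parts 0.076 and 0.023. For each solution we use the error on the side facing its prediction. We take the two measurements as uncorrelated and vary this assumption below.

Denoting flavor averages by a bar and the non-electron flavors by $h$, Eq. (4) gives

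$$\partial_{g_L}f=2\bar L-x\bar R,\qquad \partial_{g_R}f=2z\bar R-x\bar L,\qquad \partial_Pf=f_e-f_h . \tag{E2}$$

The $1\sigma$ shifts of $(k_{pp},k_{\rm Be})$, in units of $10^{-3}$, are as follows.

| Parameter | Degenerate | SM |
|---|---|---|
| $g_L$ | $(24,\,21)$ | $(13,\,14)$ |
| $g_R$ | $(-12,\,-5)$ | $(-3,\,-4)$ |
| $P$ | $(11,\,10)$ | $(5,\,6)$ |
| $\Phi_{\rm Be}$ | $(-4,\,50)$ | $(-3,\,42)$ |
| $\Phi_{pp}$ | $(8,\,0)$ | $(6,\,0)$ |

To linear order, minimizing over these parameters gives $\chi^2=d^TV^{-1}d$, where $d=k-\mu$. The matrix $V$ is the experimental covariance plus the outer products of the shifts. Explicitly,

$$d_{\rm D}=\begin{pmatrix}0.288\\0.162\end{pmatrix},\qquad V_{\rm D}=10^{-6}\begin{pmatrix}8842&474\\474&3691\end{pmatrix}, \tag{E3}$$

$$d_{\rm SM}=-\begin{pmatrix}0.022\\0.028\end{pmatrix},\qquad V_{\rm SM}=10^{-6}\begin{pmatrix}11912&98\\98&2796\end{pmatrix}, \tag{E4}$$

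which yield Eq. (7).

The xenon data add $(3.08^2-4.22^2)/2.0^2=-2.1$ for XENONnT, whose flux is $(10.2\pm2.0)\times10^{10}\ {\rm cm^{-2}s^{-1}}$. They add $(0.23^2-0.42^2)/0.63^2=-0.3$ for PandaX-4T. We treat these terms as constants. This favors the degenerate solution, whose fit to Borexino lowers its predicted xenon rate.

The two hypotheses are not nested. In the Gaussian approximation with a common covariance, if the degenerate solution is true, $\Delta\chi^2$ is normally distributed with mean $-D$ and variance $4D$, where $D$ is the squared distance between the predictions [22]. An observed value $t$ lies $(t+D)/(2\sqrt D)\ge\sqrt t$ standard deviations above that mean. We quote $\sqrt t$, which for Eq. (8) corresponds to a one-sided probability below $7\times10^{-4}$.

For the least favorable remainder, we set $a=V_{\rm D}^{-1}d_{\rm D}=(30.4,\,40.0)$, for which $\sqrt{a^TUa}=2.5$. Equation (B1) and the Cauchy–Schwarz inequality then give

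$$\sqrt{\chi^2_{\rm D}}\ge\frac{15.24-2.5\,\epsilon}{\sqrt{15.24}}=3.26\qquad(\epsilon=1). \tag{E5}$$

Table V collects this and the other variations. In addition, a 1% increase of the predicted $^7$Be flux raises $\Delta\chi^2$ by about one unit.

**Table V.** Total $\Delta\chi^2$ when one assumption is changed at a time. The xenon credit is always included, and so is the reactor credit except in the last row.

| Assumption | $\Delta\chi^2$ | $\sqrt{\Delta\chi^2}$ |
|---|---|---|
| Reference | 10.4 | 3.2 |
| Statistical $pp$–$^7$Be correlation $+0.5$ | 8.6 | 2.9 |
| Statistical $pp$–$^7$Be correlation $-0.5$ | 12.9 | 3.6 |
| Least favorable remainder, $\epsilon=1$ | 5.8 | 2.4 |
| Errors in Eq. (3) doubled | 5.2 | 2.3 |
| No SNO calibration, high metallicity | 9.7 | 3.1 |
| No SNO calibration, low metallicity | 4.2 | 2.0 |
| $^7$Be rate omitted | 4.8 | 2.2 |
| TEXONO's own rate, $1.08\pm0.21\pm0.16$ times the SM [13] | $\ge12.4$ | $\ge3.5$ |

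The 90% CL degenerate region of Ref. [3] is $\tilde g_V^{\nu e}(M_Z)\in[-0.53,-0.45]$ and $g_A^{\nu e}\in[-0.13,-0.03]$. It contains the point tested here, but its center has $|g_R|\simeq0.20$, almost $3\sigma$ from Eq. (3). At that center, $k=(1.25,\,1.15)$. Reading the two intervals as independent Gaussians in place of Eq. (3) gives $\chi_{\rm D}^2\simeq6$, and hence the weaker preference quoted in the main text.

The other sub-MeV and MeV solar rates that we have left out would not weaken the result. Averaging in the $^7$Be measurements of Borexino Phase I and KamLAND [23] leaves $\mu_{\rm Be}$ at 1.03 and reduces its error. The measured $pep$ rate [6] is below the SM prediction, while the degenerate solution predicts a higher one. As in Ref. [3], we do not use the reactor experiments that preceded TEXONO.

## References

[1] S. Navas *et al.* (Particle Data Group), Phys. Rev. D **110**, 030001 (2024).

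[2] P. Vilain *et al.* (CHARM II), Phys. Lett. B **335**, 246 (1994).

[3] M. Atzori Corona, M. Cadeddu, N. Cargioli, F. Dordei, C. Giunti and C. A. Ternes, *Standard Model Tested with Neutrinos*, arXiv:2504.05272.

[4] M. Atzori Corona, M. Cadeddu, N. Cargioli, F. Dordei and M. Sestu, arXiv:2509.22178.

[5] M. Atzori Corona *et al.*, arXiv:2610.31254.

[6] M. Agostini *et al.* (Borexino), Phys. Rev. D **100**, 082004 (2019), arXiv:1707.09279.

[7] Z. Berezhiani, R. S. Raghavan and A. Rossi, arXiv:hep-ph/0111138.

[8] S. K. Agarwalla, F. Lombardi and T. Takeuchi, arXiv:1207.3492.

[9] S. K. Agarwalla *et al.* (Borexino), JHEP **02** (2020) 038, arXiv:1905.03512.

[10] V. Antonelli *et al.* (Borexino), arXiv:2602.08685.

[11] P. Coloma, M. C. Gonzalez-Garcia, M. Maltoni, J. P. Pinheiro and S. Urrea, arXiv:2204.03011.

[12] A. N. Khan, W. Rodejohann and X.-J. Xu, arXiv:1906.12102.

[13] M. Deniz *et al.* (TEXONO), Phys. Rev. D **81**, 072001 (2010).

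[14] N. Vinyoles *et al.*, Astrophys. J. **835**, 202 (2017), arXiv:1611.09867.

[15] W. C. Haxton and A. M. Serenelli, Astrophys. J. **687**, 678 (2008); A. Serenelli, C. Peña-Garay and W. C. Haxton, Phys. Rev. D **87**, 043001 (2013).

[16] B. Aharmim *et al.* (SNO), Phys. Rev. C **88**, 025501 (2013).

[17] E. Aprile *et al.* (XENON), arXiv:2608.29450.

[18] PandaX Collaboration, arXiv:2607.02405.

[19] JUNO Collaboration, arXiv:2609.37895; values as quoted in M. Beccaria and C. A. Ternes, arXiv:2606.13362.

[20] P. C. de Holanda, W. Liao and A. Yu. Smirnov, Nucl. Phys. B **702**, 307 (2004).

[21] J. N. Bahcall, Phys. Rev. C **65**, 025801 (2002).

[22] M. Blennow, P. Coloma, P. Huber and T. Schwetz, JHEP **03** (2014) 028.

[23] G. Bellini *et al.* (Borexino), Phys. Rev. Lett. **107**, 141302 (2011); A. Gando *et al.* (KamLAND), Phys. Rev. C **92**, 055808 (2015).
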